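\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{enumerate}
\usepackage[vmargin=3.2cm,hmargin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{convention}{Convention}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NS}{\mathcal{N}_\Sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\title{\textbf{A Finite-Dimensional Proof of the Bangert--Hingston Theorem
for Starshaped Hypersurfaces}}
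\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $Q$ be a closed manifold of dimension at least two, with a circle action
whose orbits have infinite order in homology. Pellegrini's theorem states that a
non-degenerate starshaped hypersurface in $T^*Q$ carries at least a constant
times $\log T$ closed Reeb orbits of period at most $T$. We give a short proof,
which yields the better rate $T/\log T$. It uses finite-dimensional Morse theory
and linear algebra, and needs neither Floer homology nor the Conley--Zehnder
index.
\end{abstract}

\section{Introduction}

Bangert and Hingston \cite{BH} proved that a closed Riemannian manifold $Q$ with
$\dim Q\geq 2$ and $\pi_1(Q)\cong\Z$ has, for large $T$, at least a constant
times $T/\log T$ geometrically distinct closed geodesics of length at most $T$.
A geodesic flow is the Reeb flow of a unit cotangent bundle. One can therefore
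ask the same question for any fibrewise \textbf{starshaped} hypersurface
$\Sigma\subseteq T^*Q$. We write $\NS(T)$ for the number of geometrically
distinct closed Reeb orbits on $\Sigma$ of period at most $T$.

Without convexity there is no energy functional, and multiplicity results for
$\Sigma$ have mostly been obtained through Floer homology
\cite{MS,Hei,McL}. Pellegrini \cite{Pel} considered manifolds with a
\textbf{non-trivial} $S^1$-action, meaning one whose orbits have infinite order
in $H_1(Q;\Z)$. His main theorem states that $\liminf \NS(T)/\log T>0$ if
$\Sigma$ is non-degenerate. In its most general form
\cite[Theorem 6.5 and Remark 6.6]{Pel}, the action is replaced by a family of
loops, and non-degeneracy by a bound on the nullity. We work under these general
hypotheses.

\begin{maintheorem}
Let $Q$ be a closed connected manifold of dimension $n\geq2$. Suppose that there
is a continuous map $S^1\times Q\to Q$, $(t,q)\mapsto\gamma_q(t)$, such that
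$\gamma_q(0)=q$ and the loops $\gamma_q$ have infinite order in $H_1(Q;\Z)$. Let
$\Sigma\subseteq T^*Q$ be a starshaped hypersurface on which every closed Reeb
orbit has nullity at most $n-1$. Then
$$\liminf_{T\to\infty}\NS(T)\cdot\frac{\log T}{T}>0.$$
\end{maintheorem}

The nullity includes the direction of the flow, so it equals $1$ for a
non-degenerate orbit. The theorem applies, for instance, to every non-degenerate
$\Sigma$ over $Q=S^1\times M$, where $M$ is closed, connected and of positive
dimension. The estimates of \cite{Pel} follow at once; see
Corollary~\ref{cor}.

The growth rate is not new. Fernandes and Pering \cite{FP} recently obtained it
under a weaker topological hypothesis and with no condition on the nullity. Our
contribution is the proof. The argument in \cite{Pel} uses the filtered
Abbondandolo--Schwarz isomorphism, spectral invariants, a pinching argument and
the Robbin--Salamon index. The argument in \cite{FP} needs symplectically
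degenerate maxima only for degenerate $\Sigma$. In all cases, however, it rests
on symplectic homology and its local version, on Viterbo's ring isomorphism with
loop space homology, on subadditivity of spectral invariants and on
Conley--Zehnder index theory. We use none of these. Apart from standard
differential topology, we quote only the Morse inequalities and the prime number
theorem.

The proof has three steps. First we slow down the Reeb flow to a flow $\varphi^t$
on $T^*Q$ whose speed is at most a constant $a$. Its $m$-periodic orbits
correspond to Reeb orbits of period less than $am$, so no action estimate is
needed. Cutting trajectories into steps of a \emph{fixed} duration $1/\ell$, we
detect these orbits by an explicit function $F_m$ on a manifold of dimension
$2md$, where $d=n\ell$. Next, the $m$-th iterates of the loops $\gamma_q$ span a
submanifold of dimension $md+n$ on which $F_m$ tends to $-\infty$. An
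intersection number then gives a critical point with
$$\text{index}\;\leq\; md+n\;\leq\;\text{index}+\text{nullity}.$$
Finally, a lemma on quadratic forms shows that only finitely many iterates of a
given $1$-periodic orbit satisfy these inequalities. Hence every large prime $m$
contributes a new Reeb orbit.

The individual ideas have earlier sources. Broken trajectories are due to
Chaperon \cite{Cha} and Laudenbach--Sikorav \cite{LS}. Up to conventions, $F_m$
is the function used by Viterbo \cite{Vit} and Kragh \cite{Kra} for Hamiltonians
that are linear at infinity; see also Gol\'e \cite{Gol}. Linking arguments in
cotangent bundles go back to Hofer and Viterbo \cite{HV}, and index bounds at
such critical points are classical \cite{LaS}. The use of the $n$-dimensional
cycle of iterated loops comes from \cite{Pel}. Section~\ref{sec:index} is a
version of known iteration inequalities \cite{Lon}, proved with Bott's Fourier
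decomposition \cite{Bot}; see \cite{Maz} for this theory in the language of
generating families. Passing to prime iterates is the device of \cite{BH} and
of \cite{SZ}, and it is also used in \cite{FP}.

\section{Reeb Orbits and a Flow of Bounded Speed}\label{sec:flow}

Let $\pi\colon T^*Q\to Q$ be the projection and $\lambda=p\,dq$ the Liouville
form. A starshaped hypersurface $\Sigma$ is smooth, compact and transverse to
the radial vector field, and it meets each ray in each fibre exactly once. Thus
$\Sigma=r^{-1}(1)$ for a function $r\colon T^*Q\to[0,\infty)$ that is fibrewise
homogeneous of degree one and smooth off the zero section. Let $R$ be the Reeb
field of $\alpha=\lambda|_\Sigma$ and $\psi^t$ its flow. The \textbf{nullity} of
a closed orbit through $y$ of period $T>0$, not necessarily minimal, is the
dimension of $\ker(d\psi^T(y)-\id)\subseteq T_y\Sigma$. We call $\Sigma$
\textbf{non-degenerate} if all these nullities equal $1$.

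\begin{convention}
From now on $Q$, $\gamma$ and $\Sigma$ are as in the Main Theorem, and
$S^1=\R/\Z$. By Whitney approximation relative to $\{0\}\times Q$, we may take
$\gamma$ smooth. We also assume that $\NS(T)$ is finite for every $T$, since
otherwise there is nothing to prove.
\end{convention}

Choose a homomorphism $u\colon H_1(Q;\Z)\to\Z$ with $\kappa:=u(\gamma_q)>0$. We
call the value of $u$ on a loop in $Q$, or on the projection of a loop in $T^*Q$,
its \textbf{degree}. Put
$$L:=\max\big\{\langle y,\dot\gamma_q(t)\rangle \;\big|\; q\in Q,\ t\in S^1,\
y\in\Sigma\cap T^*_{\gamma_q(t)}Q\big\}>0.$$
The periods of closed Reeb orbits form a countable set. So we can fix a number
$a$, as close to $L$ as we wish, such that
\begin{equation}\label{eq:a}
a>L,\quad\text{and none of } a,2a,3a,\dots\text{ is a period.}
\end{equation}
Take a smooth function $g$ with $g=0$ on $[0,1]$, $g'>0$ on $(1,2)$ and $g=a$ on
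$[2,\infty)$. Define a flow on $T^*Q$, stationary on $\{r\leq1\}$, by
$$\varphi^t(\rho y):=\rho\,\psi^{t g(\rho)}(y),\qquad y\in\Sigma,\ \rho\geq0.$$
It preserves $r$, and on $\{r\geq 2\}$ it commutes with fibrewise dilations. In
the coordinates $(\rho,y)$ we have $\lambda=\rho\alpha$, and hence
\begin{equation}\label{eq:exact}
(\varphi^t)^*\lambda-\lambda=t\,dA,\qquad
A(z):=\int_0^{r(z)}\rho\,g'(\rho)\,d\rho .
\end{equation}
The function $A$ vanishes on $\{r\leq1\}$ and is constant on $\{r\geq2\}$.

\begin{lemma}\label{lem:reeb}
Let $m\geq1$ be an integer and $z=\rho y$ a fixed point of $\varphi^m$ with
non-constant trajectory. Then $1<\rho<2$, the Reeb orbit through $y$ is closed
with period $T=mg(\rho)<am$, and $\dim\ker(d\varphi^m(z)-\id)<n$.
\end{lemma}

\begin{proof}
We have $\rho>1$ because $z$ moves, and $\rho<2$ by \eqref{eq:a}. The
differential $d\varphi^m(z)$ is
$$(\dot\rho,\dot y)\longmapsto
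\big(\dot\rho,\ d\psi^T\dot y+mg'(\rho)\dot\rho\,R\big).$$
Since $\psi^T$ preserves $\alpha$ and $g'(\rho)>0$, applying $\alpha$ shows that
a fixed vector has $\dot\rho=0$. So the kernel is $\ker(d\psi^T(y)-\id)$.
\end{proof}

\section{Broken Trajectories and Linking}

\subsection{A Single Step}

Fix a Riemannian metric on $Q$ and $\delta>0$ such that the injectivity radius
exceeds $3\delta$. Let $\eps>0$ be so small that, over any time interval of
length $\eps$, each curve $\gamma_q(t)$ and each curve $\pi\varphi^t(z)$ has
length less than $\delta/2$. For $z=(q,p)$ we write
$\bar z=(\bar q,\bar p):=\varphi^\eps(z)$. For $q'\in Q$ with
$\dist(\bar q,q')<3\delta$ we set
$$S(z,q'):=\eps A(z)+\langle\bar p,v\rangle,\qquad
v:=\exp_{\bar q}^{-1}(q').$$
On $\{r\geq2\}$ the first term is constant and the second is homogeneous of
degree one in $p$. We denote by $\partial_pS\in T_qQ$ the derivative of $S$
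along the fibre $T_q^*Q$, with $q'$ held fixed.

\begin{lemma}\label{lem:step}
For all sufficiently small $\eps>0$ the following hold.
\begin{enumerate}[(i)]
\item At every point with $v=0$ we have $dS=\bar p\,dq'-p\,dq$.
\item $|\partial_pS|\geq|v|/2$ whenever $|v|\leq2\delta$.
\item For $z\in T^*_{\gamma_q(t)}Q$ we have $S(z,\gamma_q(t+\eps))\to-\infty$ as
$r(z)\to\infty$, uniformly in $q$ and $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In a chart, $v=q'-\bar q+O(|q'-\bar q|^2)$. At $v=0$ we therefore have
$dS=\eps\,dA-\bar p\,d\bar q+\bar p\,dq'$, and
$\eps\,dA-\bar p\,d\bar q=-p\,dq$ by \eqref{eq:exact}.

(ii) Identify $T_{\bar q}Q$ with $T_qQ$ by parallel transport, and consider the
map $v\mapsto\partial_pS(z,\exp_{\bar q}v)$ on the ball $|v|\leq2\delta$. It
sends $0$ to $0$ by (i), depends smoothly on $(\eps,z)$, and is the identity for
$\eps=0$. It does not change when $z$ is dilated within $\{r\geq2\}$, so we need
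only consider the compact set $\{r\leq2\}$. Thus for small $\eps$ and all $z$,
its derivative is within $1/2$ of the identity.

(iii) Let $r(z)=2$, and regard $\langle\bar p,v\rangle$, with
$q'=\gamma_q(t+\eps)$, as a function of $\eps$. It vanishes at $\eps=0$, and its
derivative there is
$$\langle z,\dot\gamma_q(t)\rangle-
\lambda\big(\partial_\eps\varphi^\eps(z)|_{\eps=0}\big)\leq 2L-2a<0.$$
By compactness, for each small $\eps>0$ it has a negative upper bound
independent of $q$, $t$ and $z$. Homogeneity now gives the claim.
\end{proof}

\subsection{The Discrete Action}

Fix an integer $\ell$ so large that the above applies to $\eps=1/\ell$, and put
$d:=n\ell$. For an integer $m\geq1$ let $N=m\ell$. Let $\Lambda_m\subseteq Q^N$
be the open set of cyclic sequences $(q_i)_{i\in\Z/N}$ with
$\dist(q_i,q_{i+1})<\delta$ whose closed geodesic polygon has degree $m\kappa$.
Let $E_m\subseteq(T^*Q)^N$ be the vector bundle over $\Lambda_m$ formed by the
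sequences $\bz=(z_i)$, $z_i=(q_i,p_i)$. The \textbf{discrete action} is
$$F_m\colon E_m\to\R,\qquad F_m(\bz):=\sum_{i\in\Z/N}S(z_i,q_{i+1}).$$
Choose a complete metric on $\Lambda_m$. Together with the fibre norms and the
Levi-Civita connection of $Q$, it defines a complete metric on $E_m$. We write
$\ind$ and $\nul$ for the index and nullity of a quadratic form, or of the
Hessian at a critical point.

\begin{lemma}\label{lem:crit}
\begin{enumerate}[(a)]
\item The critical points of $F_m$ are the sequences $z_i=\varphi^{i\eps}(z_0)$,
where $z_0$ has an $m$-periodic trajectory of degree $m\kappa$. They satisfy
$$\nul\bz=\dim\ker(d\varphi^m(z_0)-\id)<n.$$
\item Every sequence in $E_m$ along which $|dF_m|\to0$ has a convergent
subsequence.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $v_i=\exp_{\bar q_i}^{-1}(q_{i+1})$, $|v|=\max|v_i|$ and $|p|=\max|p_i|$.
Since $|v|<2\delta$, Lemma~\ref{lem:step}(ii) gives
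\begin{equation}\label{eq:vert}
|\partial_{p_i}F_m|\geq|v_i|/2 .
\end{equation}
Suppose that, for each $i$, both $q_i$ and $\bar q_{i-1}$ lie in a fixed small
coordinate ball. By homogeneity, the $q'$-derivatives of $\partial_qS$ and
$\partial_{q'}S$ are $O(1+|p|)$, and that of $\partial_pS$ is bounded. So
Lemma~\ref{lem:step}(i) gives, in these coordinates,
\begin{equation}\label{eq:hor}
\partial_{p_i}F_m=O(|v|),\qquad
\partial_{q_i}F_m=\bar p_{i-1}-p_i+O\big((1+|p|)\,|v|\big).
\end{equation}

(a) By \eqref{eq:vert} and \eqref{eq:hor}, $dF_m$ vanishes exactly when
$z_i=\bar z_{i-1}$ for all $i$. The polygon is then homotopic to the projected
trajectory. The same estimates show that, near such a point, the norms of $dF_m$
and of the defect $(z_i-\bar z_{i-1})_i$ bound each other up to a constant
factor. Hence their linearizations have the same kernel. It consists of the
cyclic sequences with $\dot z_i=d\varphi^\eps\dot z_{i-1}$, which correspond to
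the fixed vectors of $d\varphi^m(z_0)$. As $m\kappa\neq0$, the trajectory is
non-constant and Lemma~\ref{lem:reeb} applies.

(b) By \eqref{eq:vert} we have $|v|\to0$, so
$\dist(q_i,q_{i+1})\leq\delta/2+o(1)$. After passing to a subsequence, $(q_i)$
converges in $\Lambda_m$, and we use charts around the limit points. It remains
to exclude $|p|\to\infty$. The coordinate vectors $\partial_{q_i}$ have norm
$O(1+|p|)$ in $E_m$, so in that case \eqref{eq:hor} yields
$\bar p_{i-1}-p_i=o(|p|)$. Along a further subsequence, $z_i/|p|$ and
$\bar z_{i-1}/|p|$ then converge to a common limit $w_i$. Since $\varphi^\eps$
preserves $r$, the numbers $r(w_i)$ are all equal. They are positive because
$\max|w_i|=1$. Thus eventually $r(z_i)\geq2$ for all $i$, and the points
$y_i=w_i/r(w_i)\in\Sigma$ satisfy $y_i=\psi^{\eps a}(y_{i-1})$. It follows that
$\psi^{am}(y_0)=y_0$, contrary to \eqref{eq:a}.
\end{proof}

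\subsection{Existence of Critical Points}

We use the Morse inequalities in the following form \cite{Pal}. Let $F$ be a
Morse function on a complete Riemannian manifold $E$ with property (b) of
Lemma~\ref{lem:crit}, and let $b$ be smaller than all critical values. If
$H_k(E,\{F\leq b\};\Z_2)\neq0$, then $F$ has a critical point of index $k$.

\begin{proposition}\label{prop:exist}
For every $m\geq1$ the function $F_m$ has a critical point $\bz$ with
\begin{equation}\label{eq:window}
\ind\bz\leq md+n\leq\ind\bz+\nul\bz .
\end{equation}
\end{proposition}

\begin{proof}
Put $k=md+n=nN+n$, fix $q_*\in Q$, and consider
\begin{align*}
C&:=\{\bz\in E_m\mid q_i=\gamma_{q_0}(i\eps)\text{ for all }i\},\\
Z&:=\{\bz\in E_m\mid q_0=q_*\text{ and }p_i=0\text{ for all }i\}.
\end{align*}
Then $C$ is a vector bundle of rank $nN$ over $Q$, so it has dimension $k$. The
submanifold $Z$ is a closed subset of $E_m$ and has codimension $k$. The two
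meet in exactly one point, and they do so transversally. Moreover $F_m=0$ on
$Z$, while $F_m\to-\infty$ at infinity in $C$ by Lemma~\ref{lem:step}(iii).

The critical set of $F_m$ is compact by Lemma~\ref{lem:crit}(b). Hence an
arbitrarily $C^2$-small perturbation, supported in a fixed compact neighbourhood
of this set, turns $F_m$ into a Morse function $F$. It still has property (b).
For sufficiently negative $b$, the set $\{F\leq b\}$ is disjoint from $Z$ and
contains no critical point. It does contain the boundary of a sufficiently large
disc bundle in $C$. This disc bundle is a relative cycle mod $2$ whose
intersection number with $Z$ is $1$. Therefore
$H_k(E_m,\{F\leq b\};\Z_2)\neq0$, and $F$ has a critical point of index $k$.

Let the perturbation tend to zero. A subsequence of these critical points
converges to a critical point of $F_m$. Its Hessian is a limit of
non-degenerate forms of index $k$, which gives \eqref{eq:window}.
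\end{proof}

\section{Indices of Iterates}\label{sec:index}

If $\bz$ is a critical point of $F_1$, then its $m$-fold repetition $\bz^m$ is a
critical point of $F_m$.

\begin{proposition}\label{prop:iterate}
For each critical point $\bz$ of $F_1$, there are only finitely many $m$ such
that $\bz^m$ satisfies \eqref{eq:window}.
\end{proposition}

\begin{proof}
Choose cotangent charts around $z_0,\dots,z_{\ell-1}$ and repeat them
periodically. A point near $\bz^m$ then consists of $m$ blocks
$\xi_1,\dots,\xi_m\in V:=\R^{2d}$, each describing $\ell$ consecutive points.
Let $P\colon V\to\R^n$ be the projection to the $q$-coordinates of the first
point of a block. A block interacts with the next one only through $P$. So the
Hessian of $F_m$ at $\bz^m$ has the form
$$B_m(\xi_1,\dots,\xi_m)=\sum_{j\in\Z/m}\beta(\xi_j,P\xi_{j+1}),$$
where $\beta$ is a quadratic form on $V\oplus\R^n$ that does not depend on $m$.
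By Lemma~\ref{lem:crit}(a) we have $\nul B_m<n$ for all $m$.

For a quadratic or Hermitian form $B$, the number $\ind^+B:=\ind B+\nul B$ is the
largest dimension of a subspace on which $B\leq0$. Set
$$c_m:=\ind^+B_m-md-n.$$
If $\bz^m$ satisfies \eqref{eq:window}, then $0\leq c_m\leq\nul B_m<n$. It is
therefore enough to show that $c_m\to\infty$ as soon as $c_k\geq0$ for some $k$.

\emph{Step 1: the sequence $c_m$ is superadditive.} If $\xi\in V^m$ and
$\xi'\in V^{m'}$ satisfy $P\xi_1=P\xi'_1$, then
$B_{m+m'}(\xi,\xi')=B_m(\xi)+B_{m'}(\xi')$. This constraint has codimension $n$,
so
$$\ind^+B_{m+m'}\geq\ind^+B_m+\ind^+B_{m'}-n.$$
In other words, $c_{m+m'}\geq c_m+c_{m'}$.

\emph{Step 2: if $c_k\geq0$, then $c_K\geq1$ for some $K$.} Extend all forms to
Hermitian forms on the complexified spaces. For $\omega\in\C$ with $|\omega|=1$,
define a form on $(V\otimes\C)^k$ by
$$B^\omega(\xi):=\sum_{j=1}^{k-1}\beta(\xi_j,P\xi_{j+1})
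+\beta(\xi_k,\omega P\xi_1).$$
It agrees with $B^1=B_k$ on the subspace $\{P\xi_1=0\}$ of codimension $n$. Hence
$$\ind^+B^\omega\geq\ind^+B_k-n\geq kd\qquad\text{for all }\omega.$$
Negative definiteness is an open condition, so for $\omega$ in some arc $I$
around $1$ we even have
$$\ind^+B^\omega\geq\ind B_k\geq kd+n-\nul B_k\geq kd+1.$$
Now let $h\geq1$. The cyclic shift by $k$ blocks preserves $B_{kh}$. Its
eigenspaces $\{\xi_{j+k}=\omega\xi_j\}$, $\omega^h=1$, are therefore
$B_{kh}$-orthogonal, and on them $B_{kh}$ equals $hB^\omega$. Consequently
$$\ind^+B_{kh}=\sum_{\omega^h=1}\ind^+B^\omega\geq
khd+\#\{\omega\in I\mid\omega^h=1\}.$$
For large $h$ the last term exceeds $n$, and we take $K=kh$.

Finally, write $m=sK+t$ with $1\leq t\leq K$. The two steps give
$c_m\geq s+\min(c_1,\dots,c_K)$, which tends to infinity with $m$.
\end{proof}

\section{Main Theorem}

\subsection{Proof of the Main Theorem}

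We prove the following explicit version, for the smooth family $\gamma$ and the
constant $L$ of Section~\ref{sec:flow}.

\begin{theorem}\label{thm}
Under the hypotheses of the Main Theorem,
$$\liminf_{T\to\infty}\NS(T)\cdot\frac{\log T}{T}\geq\frac1L .$$
\end{theorem}

\begin{proof}
Consider first a critical point $\bz$ of $F_1$, with $z_0=\rho y$. By
Lemma~\ref{lem:reeb}, $y$ lies on one of the finitely many closed Reeb orbits of
period less than $a$, and $g(\rho)<a$ is a multiple of its minimal period. Since
$g$ is injective on $(1,2)$, the critical points of $F_1$ form finitely many
circles, each an orbit of $\varphi^t$. Along such a circle $\nul\bz^m$ is
constant by Lemma~\ref{lem:crit}(a), and hence so is $\ind\bz^m$. Applying
Proposition~\ref{prop:iterate} to one point on each circle, we find
$m_0\geq\kappa$ with the following property: for $m>m_0$, no $m$-fold repetition
of a critical point of $F_1$ satisfies \eqref{eq:window}.

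Let $m>m_0$ be a prime, and let $\bz$ be the critical point of $F_m$ given by
Proposition~\ref{prop:exist}, with $z_0=\rho y$. It corresponds to a closed Reeb
orbit of degree $m\kappa$ and period $mg(\rho)<am$. This orbit is the $s$-fold
cover of a simple orbit $x_m$, for some $s\geq1$, and $s\cdot\deg x_m=m\kappa$.

If $m$ divided $s$, then $g(\rho)$ would be a period of $x_m$. The trajectory of
$z_0$ would be $1$-periodic of degree $\kappa$, and $\bz$ would be the $m$-fold
repetition of a critical point of $F_1$. This contradicts the choice of $m_0$.
As $m$ is prime, it follows that $s$ divides $\kappa$, and
$$\deg x_m=m\cdot\frac{\kappa}{s},\qquad 1\leq\frac\kappa s<m .$$
So $m$ is the largest prime factor of $\deg x_m$, and different primes give
geometrically distinct orbits. Since $x_m$ has period less than $am$, we obtain
$$\NS(T)\geq\#\{m\text{ prime}\mid m_0<m\leq T/a\}.$$
By the prime number theorem the lower limit in the statement is at least $1/a$.
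Finally, $a$ can be taken arbitrarily close to $L$.
\end{proof}

\subsection{The Logarithmic Estimates}

\begin{corollary}[{\cite[Main Theorem and Theorem 6.5]{Pel}}]\label{cor}
Let $Q$ be a closed connected manifold of dimension $n\geq2$ with a non-trivial
$S^1$-action. Let $\Sigma\subseteq T^*Q$ be starshaped and non-degenerate, or,
more generally, suppose that its closed Reeb orbits have nullity at most $n-1$.
Then there is $c>0$ such that
$$\NS(T)\geq\frac{\log(cT-1)}{\log(2n)}\qquad\text{for all }T>1/c.$$
In particular $\liminf_{T\to\infty}\NS(T)/\log T>0$.
\end{corollary}

\begin{proof}
Apply the Main Theorem with $\gamma_q$ the orbit of $q$. It gives $T_0\geq2$ such
that $\NS(T)\geq\log T/\log(2n)$ for $T\geq T_0$. Take $c=2/T_0$. For $T<T_0$ the
claimed lower bound is negative, and for $T\geq T_0$ we have $cT-1\leq T$.
\end{proof}

\begin{remark}
The number of exceptional iterates in Proposition~\ref{prop:iterate} depends on
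the orbit. In the arXiv version of \cite[Section 6]{Pel}, a bound independent of
the orbit is derived from the inequality
$|\mu(x^k)-k\mu(x)|\leq n(k-1)/2$ for the Robbin--Salamon index in
$\mathrm{Sp}(2n)$. With this constant the inequality does not hold for all
symplectic paths: a slow positive rotation of $\C^n$ and its first few iterates
all have index $n$. Our proof needs no uniform bound, because for prime $m$ only
the finitely many critical circles of $F_1$ have to be ruled out.
\end{remark}

\end{document}
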